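\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Ug}{\mathfrak U}
\newcommand{\up}{\mathsf u}
\newcommand{\dn}{\mathsf d}
\newcommand{\ot}{\otimes}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\ydg}{{}^{\ku G}_{\ku G}\mathcal{YD}}

\begin{document}

\title[Jordan planes and quantum shuffles]{Liftings of Jordan and super Jordan planes via quantum shuffles}
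\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Andruskiewitsch, Angiono and
Heckenberger, of the pointed Hopf algebras of finite Gelfand-Kirillov dimension whose
infinitesimal braiding is a block. It needs no classification of Nichols algebras, no
root systems and no Hopf-Galois theory. The original statement requires a correction;
ours includes liftings over non-abelian groups that are absent from the corrigendum.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\ku$ of characteristic $0$. To a pointed Hopf
algebra $H$ with group $G=G(H)$ one attaches its diagram $R=\bigoplus_{n\ge0}R^n$, the
connected coradically graded Hopf algebra in $\ydg$ with $\gr H\simeq R\#\ku G$, and its
infinitesimal braiding $V=R^1$. For $\epsilon\in\ku^\times$ and $\ell\ge2$, the \emph{block}
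$\cV(\epsilon,\ell)$ is the braided vector space with $c(v\ot w)=Jw\ot v$, where $J$ is a
Jordan block of size $\ell$ and eigenvalue $\epsilon$. The Nichols algebras of $\cV(1,2)$
and $\cV(-1,2)$ are the Jordan and the super Jordan plane.

The case where $V$ is a block and $\GK H<\infty$ was treated in \cite{AAH1}, with the
corrigendum \cite{AAH2}. That proof imports two classifications from the memoir \cite{AAH3},
those of the Nichols algebras of finite $\GK$ of a block and of a block plus a point.
These rest in turn on the theory of root systems, see \cite{AAH4}. Generation in degree one
is then derived by duality from the defining relations of the two planes, and the liftings
are built with Galois objects. We replace both classifications and the duality argument by
the next statement, which we prove by computing with words in a quantum shuffle algebra.

\begin{theorem}\label{th:growth}
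Let $R$ be a connected coradically graded Hopf algebra in $\ydg$ such that $V=R^1$ is a
block $\cV(\epsilon,\ell)$. If $\GK R<\infty$, then $\ell=2$, $\epsilon^2=1$ and $R=\B(V)$.
\end{theorem}

The liftings then come from the Diamond Lemma, and we obtain the classification.

\begin{theorem}\label{th:main}
For a pointed Hopf algebra $H$ with group $G$ and infinitesimal braiding $V$, these
conditions are equivalent:
\begin{enumerate}
\item $\GK H<\infty$ and $V$ is a block.
\item $\GK H<\infty$, $\dim V=2$ and $V$ is not of diagonal type.
\item $\GK\ku G<\infty$, and there are a Jordanian or super Jordanian YD-triple
$\D=(g,\chi,\eta)$ and admissible parameters $(\lambda,\xi,\beta)$ such that
$V\simeq\cV_g(\chi,\eta)$ and $H\simeq\Ug(\D,\lambda,\xi,\beta)$, see
\S\ref{ss:jordan} and \S\ref{ss:super}.
\end{enumerate}
When they hold, $\GK H=\GK\ku G+2$.
\end{theorem}

\begin{proof}
Observe that $\GK R\le\GK\gr H\le\GK H$ and $\GK\ku G\le\GK H$. Theorem \ref{th:growth} and
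Lemma \ref{lem:yd}(a) give (1)$\Rightarrow$(2). Lemma \ref{lem:yd}(b), Theorem
\ref{th:growth} and Proposition \ref{prop:complete} give (2)$\Rightarrow$(3). Proposition
\ref{prop:exist} gives (3)$\Rightarrow$(1) and the last assertion.
\end{proof}

Condition (3) differs from the one in \cite[Theorem 1.2]{AAH1} in two respects, and both
changes are necessary (Remarks \ref{rem:split} and \ref{rem:group}). First, only the algebras
$\Ug(\D,\lambda)=\Ug(\D,\lambda,0,0)$ appear there, and that list is incomplete. The
corrigendum added the liftings with $\chi=\varepsilon$ and $(\xi,\beta)\ne(0,0)$, among them
an algebra of Ohn \cite{O}; but $\xi$ can also be essential when $\chi\ne\varepsilon$.
Second, \cite{AAH1} asks that $G$ be nilpotent-by-finite. For finitely generated $G$ this
is equivalent to $\GK\ku G<\infty$, by the theorems of Wolf and Gromov
\cite[Chapter 11]{KL}; for arbitrary $G$ it is not.

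Several ideas below are borrowed. Counting ordered products to bound the growth goes back to
Rosso \cite{Ro}, and passing to Nichols algebras through filtrations is a standard device of
\cite{AS,AAH3}. The search for an extra generator in a diagonal degeneration follows the
treatment of cube roots of unity in \cite{AAH3}; here it is done for all orders at once.
Lemma \ref{lem:twist} is a form of the known link between relations of Nichols algebras and
the full twist \cite{DKKT,F}. Lemmas \ref{lem:point} and \ref{lem:affine} are special cases
of results in \cite{AAH3,AAH4}, and the elements $E_n$ in the latter are Damiani's root
vectors \cite{Da}, whose expansion in Catalan words was found by Terwilliger \cite{T}. The
defining relations in Section \ref{sec:liftings}, and the formulas for their coproducts,
come from \cite{AAH1,AAH2}. All of these facts are proved here in the form we use.

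Section \ref{sec:prelim} sets up blocks and shuffles, Section \ref{sec:generation} proves
Theorem \ref{th:growth}, and Section \ref{sec:liftings} determines the liftings.

\subsection{Notation}
Our conventions on Hopf and Nichols algebras are those of \cite{AS}. We write
$(n)_t=1+t+\dots+t^{n-1}$ and $\cP_{h,1}=\{a:\Delta(a)=a\ot1+h\ot a\}$; the trivial
character of $G$ is $\varepsilon$. We use freely that $\GK\gr A\le\GK A$ for any ascending
filtration of an algebra $A$ \cite[Lemma 6.5]{KL}.

\section{Yetter-Drinfeld modules and shuffles}\label{sec:prelim}

\subsection{Blocks over groups}
A \emph{YD-triple} $\D=(g,\chi,\eta)$ consists of a central element $g\in G$, a character
$\chi$ of $G$ and a map $\eta:G\to\ku$ with $\eta(hk)=\chi(h)\eta(k)+\eta(h)\chi(k)$ and
$\eta(g)=1$. It defines the module $\cV_g(\chi,\eta)\in\ydg$, homogeneous of degree $g$, with
basis $x,y$ and action
\[ h\cdot x=\chi(h)x,\qquad h\cdot y=\chi(h)y+\eta(h)x. \]
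This is a block $\cV(\epsilon,2)$ with $\epsilon=\chi(g)$. The triple is \emph{Jordanian} if
$\epsilon=1$ and \emph{super Jordanian} if $\epsilon=-1$.

\begin{lemma}[cf.\ {\cite[Lemma 2.3]{AAH1}}]\label{lem:yd}
Let $V\in\ydg$.

\emph{(a)} If $V$ is a block, then it is not of diagonal type, and $V=V_g$ for a central
element $g$ of infinite order that acts by $J$.

\emph{(b)} If $\dim V=2$ and $V$ is not of diagonal type, then $V\simeq\cV_g(\chi,\eta)$ for
some YD-triple.
\end{lemma}

\begin{proof}
(a) A basis in which $c$ is diagonal would diagonalize $J$. Each $h$ with $V_h\ne0$ acts by
$J$ and preserves $V_h$. As $J$ is indecomposable, there is only one such element $g$, which is
then central. It has infinite order because $J$ has.

(b) If the support of $V$ has two elements, each of them centralizes itself and hence the
other, so $V$ is of diagonal type. Thus $V=V_g$, where $g$ is central and does not act
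diagonally. In a Jordan basis for $g$, the matrices commuting with $g$ are
$\left(\begin{smallmatrix}a&b\\0&a\end{smallmatrix}\right)$, which gives $\chi$ and $\eta$.
\end{proof}

\subsection{Quantum shuffle algebras}
Let $\C$ be the category of Yetter-Drinfeld modules over $\langle g\rangle\simeq\Z$. Its
objects are graded spaces $U=\bigoplus_m U_m$ with a graded automorphism $g$, and
$c(u\ot v)=g^mv\ot u$ for $u\in U_m$. We call $m$ the \emph{degree} of $u$. Fix
$\epsilon\in\ku^\times$. Let $\ku_m\in\C$ be the line of degree $m$ on which $g$ acts by
$\epsilon^m$, and place $\cV(\epsilon,\ell)$ in degree $1$, with $g=J$. We keep the basis
$x,y$ of $\cV(\epsilon,2)$, so that $gx=\epsilon x$ and $gy=\epsilon y+x$.

The quantum shuffle algebra $\Sh(U)=\bigoplus_n U^{\ot n}$ is a Hopf algebra in $\C$, graded
by the \emph{length} $n$. Until the end of Section \ref{sec:generation}, juxtaposition means
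concatenation of tensors and $*$ is the product of $\Sh(U)$. The coproduct is
deconcatenation. For words $a,b$, the product $a*b$ is the sum of their shuffles, where each
letter of $b$ is acted on by $g^d$, and $d$ is the total degree of the letters of $a$ that
stand to its right.

We recall three basic facts \cite{Ro,AS,HS}. The Nichols algebra $\B(U)$ is the subalgebra
of $\Sh(U)$ generated by $U$, and it is a Hopf subalgebra. A connected coradically graded
Hopf algebra with first component $U$ embeds in $\Sh(U)$. A connected graded Hopf algebra
generated by its first component $U$ maps onto $\B(U)$.

\subsection{Lower bounds for the growth}

\begin{lemma}\label{lem:reduce}
Let $V\in\C$ be finite-dimensional and of degree $1$, with $\epsilon$ as the only eigenvalue
of $g$. Let $R\supseteq V$ be a graded Hopf subalgebra of $\Sh(V)$ in $\C$.

\emph{(a)} Let $V'\subseteq V$ be $g$-stable and $\overline V=V'\oplus V/V'$. Filter $\Sh(V)$
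by the number of letters outside $V'$. Then $\overline R=\gr R$ is a Hopf subalgebra of
$\Sh(\overline V)$ containing $\overline V$, and $\GK R\ge\GK\overline R$.

\emph{(b)} If $R^m\not\subseteq R^+*R^+$ for some $m\ge2$, then
$\GK R\ge\GK\B(V\oplus\ku_m)$.
\end{lemma}

\begin{proof}
(a) The filtration is compatible with $g$, $*$ and $\Delta$, and
$\gr\Sh(V)=\Sh(\overline V)$.

(b) Let $I^k$ be the $k$-th power of the augmentation ideal $I=R^+$. The Hopf algebra
$\bigoplus_k I^k/I^{k+1}$ is generated by $Q=I/I^2$, so it maps onto $\B(Q)$. The part of $Q$
of degree $m$ is a non-zero subquotient of $V^{\ot m}$, hence $Q$ contains $W=V\oplus\ku_m$.
Lift $W$ to a finite-dimensional subspace $\widetilde W$ of $I$. The products of $k$
elements of $\widetilde W$ lie in $I^k$ and their classes map onto a spanning set of
$\B^k(W)$. So the products of at most $n$ elements of $\widetilde W$ span a space of
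dimension at least $\sum_{k\le n}\dim\B^k(W)$.
\end{proof}

Words in an ordered alphabet are compared lexicographically. A word is \emph{Lyndon} if it
is smaller than all its proper non-empty suffixes. Every word factors uniquely as a
non-increasing product of Lyndon words. If $l_1>\dots>l_k$ are Lyndon words, then
$l_1\cdots l_k$ is the greatest of their shuffles and arises from exactly one shuffle
\cite[Theorem 6.1]{Re}.

\begin{lemma}\label{lem:lyndon}
Let $U\in\C$ be finite-dimensional and let $a<b$ be two independent homogeneous eigenvectors
of $g$. Suppose that for each $n\ge1$ there is $E_n\in\B(U)$, a combination of words in $a,b$
of one length at most $3n$, whose greatest word $L_n$ is Lyndon. If the $L_n$ are distinct,
then $\GK\B(U)=\infty$.
\end{lemma}

\begin{proof}
For each subset of $\{1,\dots,n\}$, multiply the corresponding $E_i$ in decreasing order of
the $L_i$. Every shuffle of words in $a,b$ has a non-zero coefficient, so the greatest word
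of the product is the concatenation of these $L_i$. The $2^n$ products are therefore
linearly independent, and they have length at most $3n^2$.
\end{proof}

\section{Generation in degree one}\label{sec:generation}

\subsection{Nichols algebras of infinite growth}

\begin{lemma}\label{lem:point}
If $\epsilon^2=1$ and $m\ge1$, then $\GK\B(\cV(\epsilon,2)\oplus\ku_m)=\infty$.
\end{lemma}

\begin{proof}
Let $w$ span $\ku_m$ and put $L_n=x^nw$, a Lyndon word for $x<w$. We have
\begin{align*}
y*L_n&=\epsilon^{n+m}L_ny+\sum_{p=0}^n\epsilon^p\,x^pyx^{n-p}w,\\
L_n*y&=L_ny+\sum_{p=0}^n x^p\,(g^{n+m-p}y)\,x^{n-p}w.
\end{align*}
Since $g^ky=\epsilon^k(y+\epsilon kx)$, it follows that
\[ \epsilon^{n+m}L_n*y-y*L_n=\epsilon\Big(\sum_{p=0}^n\epsilon^p(n+m-p)\Big)L_{n+1}. \]
The numbers $n+m-p$ are positive and strictly decreasing, so the sum is positive for either
sign of $\epsilon$. Thus all $L_n$ lie in the Nichols algebra, and Lemma \ref{lem:lyndon}
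applies.
\end{proof}

\begin{lemma}\label{lem:affine}
If $\epsilon$ has finite order $N\ge3$, then $\B(\ku_1\oplus\ku_{-1})$ and
$\B(\ku_1\oplus\ku_1\oplus\ku_{N+1})$ have infinite $\GK$.
\end{lemma}

\begin{proof}
Let $\up$ and $\dn$ span $\ku_1$ and $\ku_{-1}$, with $\up<\dn$, and write $|v|$ for the degree
of a word $v$. The word $\up\dn$ lies in the Nichols algebra, because
$\up*\dn-\epsilon^{-1}\dn*\up=(1-\epsilon^{-2})\up\dn$. For any word $v$,
\begin{equation}\label{eq:comm}
v*\up\dn-\up\dn*v=\sum_{v=v_1v_2v_3}\big(\epsilon^{|v_2|}-\epsilon^{-|v_2|}\big)\,
v_1\up v_2\dn v_3.
\end{equation}
Put $E_0=\up$ and $E_{n+1}=E_n*\up\dn-\up\dn*E_n$. Call a word \emph{positive} if all its
non-empty prefixes have positive degree. If $v$ is positive, then so is every word with
non-zero coefficient in \eqref{eq:comm}, since $v_2$ must be non-empty. Hence $E_n$ is a
combination of positive words of length $2n+1$. The greatest such word is
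$L_n=\up(\up\dn)^n$, which is Lyndon.

To find its coefficient, let $L_{n+1}=v_1\up v_2\dn v_3$ with $v_1v_2v_3$ positive and
$|v_2|\ne0$. In $L_{n+1}$, the prefix before each $\dn$ has degree $2$, and the prefix before
each $\up$ but the first has degree $1$. So $|v_1|+|v_2|=1$ and $v_1$ is empty. Then
$v_2=(\up\dn)^j\up$, and positivity forces $j=0$ and $v_1v_2v_3=L_n$. Thus $L_n$ has
coefficient $(\epsilon-\epsilon^{-1})^n\ne0$ in $E_n$, and Lemma \ref{lem:lyndon} proves the
first claim.

Now let $a,b,w$ span the three summands of $U=\ku_1\oplus\ku_1\oplus\ku_{N+1}$. From
\[ a*(a^{k-1}b)-\epsilon^k(a^{k-1}b)*a=(k)_\epsilon(1-\epsilon^{k+1})\,a^kb \]
we get $z=a^{N-2}b\in\B(U)$. Let $\kappa:\Sh(U)\to\Sh(\ku_1\oplus\ku_{-1})$ be the linear map
that sends a concatenation of copies of $w$ and $z$ to the corresponding word in $\up$ and
$\dn$, and kills all other words. Consider a shuffle of $v_1,\dots,v_k\in\{w,z\}$ that is not
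killed by $\kappa$. Its $j$-th letter $b$ is preceded by exactly $j(N-2)$ letters $a$, and the
$j$ copies of $z$ completed at that point supply all of them. By induction on $j$, each copy
of $z$ occupies consecutive positions. As $w$ and $z$ have degrees $1$ and $-1$ modulo $N$,
we conclude that $\kappa(v_1*\dots*v_k)=\kappa(v_1)*\dots*\kappa(v_k)$. Hence the subalgebra
generated by $w$ and $z$ grows at least as fast as $\B(\ku_1\oplus\ku_{-1})$.
\end{proof}

\subsection{Blocks of size two}
In this subsection $V=\cV(\epsilon,2)$ and $\B=\B(V)$. Let $D$ be the derivation for
concatenation with $Dy=x$ and $Dx=0$. On $V^{\ot n}$ we have
$g=\epsilon^n\exp(\epsilon^{-1}D)$, so $D$ is a polynomial in $g$ there and preserves $\B^n$.

\begin{lemma}\label{lem:power}
Put $y_j=(j)_g\,y$. The $n$-th power of $y$ in $\B$ is the non-zero pure tensor
$y^{*n}=y_n\cdots y_2y_1$. Moreover, $x^n\in\B$ and $\dim\B^n\ge n+1$.
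\end{lemma}

\begin{proof}
Since $g^py=y_{p+1}-y_p$ and $y_0=0$, the sum
\[ (y_n\cdots y_1)*y=\sum_{p=0}^n y_n\cdots y_{p+1}\,(y_{p+1}-y_p)\,y_p\cdots y_1 \]
telescopes to $y_{n+1}\cdots y_1$. The polynomial $(j)_t$ has simple roots, so $y_j\ne0$ for
$j\ge1$; and $y_j\in\ku x$ exactly when $(j)_\epsilon=0$. If $k$ of the factors
$y_1,\dots,y_n$ lie outside $\ku x$, then $D^ky^{*n}$ is a non-zero multiple of $x^n$.
Finally, as $y_1=y$, every word of $y^{*(n-i)}*x^i$ ends in at most $i$ letters $x$, and those
ending in exactly $i$ add up to $y^{*(n-i)}x^i\ne0$. So these elements, $0\le i\le n$, are
linearly independent.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $n\ge2$ and $\phi\in(\B^{n-1}\ot V)\cap(V\ot\B^{n-1})$. Then $g^{n-1}\phi-\phi\in\B$.
\end{lemma}

\begin{proof}
As $\B$ is a subcoalgebra, $\Delta(\phi)-\phi\ot1-1\ot\phi\in\B\ot\B$. The antipode axiom gives
$\phi+\cS\phi\in\B$, and applying $\cS-1$ we get $\cS^2\phi-\phi\in\B$. Now
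$\Delta\cS=(\cS\ot\cS)c\Delta$ implies
$\cS(v_1\cdots v_n)=(-1)^n(g^{n-1}v_n)\cdots(gv_2)v_1$, so that $\cS^2=g^{n-1}$ on $V^{\ot n}$.
\end{proof}

\begin{prop}\label{prop:eigenvalue}
If $\epsilon^2\ne1$, then $\GK\B=\infty$.
\end{prop}

\begin{proof}
If $\epsilon$ is not a root of unity, then $g^{n-1}-1$ is invertible on $V^{\ot n}$ for
$n\ge2$. By Lemma \ref{lem:twist} and induction, $\B^n=V^{\ot n}$ has dimension $2^n$.

Let $\epsilon$ have order $N\ge3$. Denote by $\sigma_k$ the sum of the words of length $N$ with
exactly $k$ letters $y$, and by $\tau_{i,k}$ the sum of those among them that have $x$ in
position $i$. Since $\B$ is a subcoalgebra, any $N$ consecutive factors of the pure tensor
$y_{2N-1}\cdots y_1$ form an element of $\B^N$. Among $y_1,\dots,y_{2N-1}$, only $y_N$ lies in
$\ku x$. So for each $1\le i\le N$ there is a pure tensor in $\B^N$ with $x$ in position $i$ and
factors in $y+\ku x$ elsewhere. Applying $D^{N-1-k}$, we see that for $0\le k\le N-1$,
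\[ \tau_{i,k}\in\B+\operatorname{span}\{\text{words of length $N$ with fewer than $k$ letters $y$}\}. \]
As $x^N\in\B$, we get $\tau_{i,1}\in\B$. Since $\sum_i\tau_{i,1}=(N-1)\sigma_1$, the words
$\sigma_1-\tau_{i,1}$, that is, all words of length $N$ with a single $y$, lie in $\B$. Hence
$\tau_{i,2}\in\B$, and $\sigma_2\in\B$ because $\sum_i\tau_{i,2}=(N-2)\sigma_2$. Therefore
Lemma \ref{lem:twist} applies to
\[ \phi=x\sigma_2=\tau_{1,2}\,x+\tau_{1,1}\,y. \]
Now $g^N\phi-\phi=\exp(N\epsilon^{-1}D)\phi-\phi$ equals $N\epsilon^{-1}D\phi$ up to a multiple
of $x^{N+1}\in\B$, and $D\phi=(N-1)x\sigma_1$. Thus $x\sigma_1\in\B$.

Apply Lemma \ref{lem:reduce}(a) with $V'=\ku x$. Then $\overline V=\ku_1\oplus\ku_1$, and
$x\sigma_1\in\overline\B$ since all its words have one $y$. Let $\theta$ be the linear form on
$\Sh(\overline V)$ given by the coefficient of $x^Ny$ minus the coefficient of $yx^N$; so
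$\theta(x\sigma_1)=1$. We claim that $\theta$ kills every product of two non-empty words.
Only $x^i*v$ and $v*x^i$ matter, where $1\le i\le N$ and $v$ is a word of length $N+1-i$ with
one $y$. If $i<N$, both coefficients are multiples of the Gaussian binomial
$\binom Ni_\epsilon=0$. If $i=N$, then $v=y$ and both equal $1$, as $\epsilon^N=1$. The claim
follows. By Lemmas \ref{lem:reduce} and \ref{lem:affine},
\[ \GK\B\ge\GK\overline\B\ge\GK\B(\ku_1\oplus\ku_1\oplus\ku_{N+1})=\infty. \qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{th:growth}}
By Lemma \ref{lem:yd}(a), $V$ is the object $\cV(\epsilon,\ell)$ of $\C$, and
$\B(V)\subseteq R\subseteq\Sh(V)$. As $\cV(\epsilon,2)\subseteq V$, Proposition
\ref{prop:eigenvalue} gives $\epsilon^2=1$. If $\ell\ge3$, let $V'$ be the eigenline of $g$ in
Lemma \ref{lem:reduce}(a). Then $\overline V$ contains $\cV(\epsilon,2)\oplus\ku_1$, contrary to
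Lemma \ref{lem:point}. So $\ell=2$. If $R\ne\B(V)$, then $R^m\not\subseteq R^+*R^+$ for some
$m\ge2$, contrary to Lemmas \ref{lem:reduce}(b) and \ref{lem:point}. \qed

\section{Liftings}\label{sec:liftings}

From now on juxtaposition is the product. Fix a YD-triple $\D=(g,\chi,\eta)$ with
$\epsilon=\chi(g)=\pm1$, and let $V=\cV_g(\chi,\eta)$. Suppose that $\beta\in\ku$ and
$\xi:G\to\ku$ are such that
\begin{equation}\label{eq:action}
h\cdot e=e,\qquad h\cdot x=\chi(h)x+\beta\eta(h)e,\qquad
h\cdot y=\chi(h)y+\eta(h)x+\xi(h)e
\end{equation}
is a representation of $G$. Let $\T$ be the algebra generated by $\ku G$, $x$ and $y$ with
relations $hxh^{-1}=h\cdot x$ and $hyh^{-1}=h\cdot y$, where $e$ stands for $1-g$. As $g$ is
central, $\T$ is a Hopf algebra with $G$ group-like and $x,y\in\cP_{g,1}$.

\subsection{Liftings of Jordan planes}\label{ss:jordan}
Let $\epsilon=1$. We call $(\lambda,\xi,\beta)$, with $\lambda\in\ku$, \emph{admissible} in the
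following two cases; in each of them \eqref{eq:action} is a representation.
\begin{itemize}
\item $\beta=0$, $\xi(g)=0$, $\xi(hk)=\xi(h)\chi(k)+\xi(k)$ for all $h,k\in G$, and
$\lambda=0$ if $\chi^2\ne\varepsilon$.
\item $\beta=1$, $\chi=\varepsilon$, $\xi=\frac12\eta(\eta-1)$ and $\lambda=0$.
\end{itemize}
Then $\Ug(\D,\lambda,\xi,\beta)$ is the quotient of $\T$ by $\rho=\lambda(1-g^2)$, where
\[ \rho=yx-xy+\tfrac12x^2-\beta\big(y+\tfrac12x\big). \]

\begin{lemma}\label{lem:jordan}
Assume only that $\xi(g)=0$ and that either $\beta=0$, or $\beta=1$ and $\chi=\varepsilon$.
Then $\rho\in\cP_{g^2,1}(\T)$, and for $h\in G$,
\begin{equation}\label{eq:conj-rho}
h\rho h^{-1}=\chi(h)^2\rho+\beta\Big(\tfrac12\eta(h)(\eta(h)-1)-\xi(h)\Big)(1-g^2).
\end{equation}
\end{lemma}

\begin{proof}
We have $gx-xg=\beta eg$ and $gy-yg=xg$. So $\Delta(\rho)-\rho\ot1-g^2\ot\rho$, which equals
\[ (gx-xg-\beta eg)\ot y+\big(yg-gy+\tfrac12(xg+gx-\beta eg)\big)\ot x, \]
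is zero. If $\beta=0$, then $e$ commutes with $x$ and \eqref{eq:conj-rho} is clear. Let $\beta=1$,
and write $\eta,\xi$ for their values at $h$. Since $[y,e]=xg$ and $[x,e]=eg$, conjugation by
$h$ adds to $yx-xy$, to $\frac12x^2$ and to $-y-\frac12x$ respectively
\[ \eta xg+(\eta^2-\xi)eg,\qquad \eta xe-\tfrac12\eta eg+\tfrac12\eta^2e^2,\qquad
-\eta x-(\xi+\tfrac12\eta)e. \]
The sum is $\big(\frac12\eta^2-\frac12\eta-\xi\big)e(1+g)$.
\end{proof}

\subsection{Liftings of super Jordan planes}\label{ss:super}
Let $\epsilon=-1$. Now $(\lambda,\xi,\beta)$ is \emph{admissible} if $\xi=0$, $\beta=0$, and
$\lambda=0$ when $\chi^2\ne\varepsilon$. Put $x_{21}=yx+xy$ and
\[ r_0=yx_{21}-x_{21}y-xx_{21}=y^2x-xy^2-xyx-x^2y. \]
Then $\Ug(\D,\lambda,0,0)$ is the quotient of $\T$ by the elements
\[ q=x^2-\lambda(1-g^2),\qquad r=r_0+2\lambda y+\lambda xg^2. \]
Note that $gx=-xg$, $gy=(x-y)g$ and $g^2y=(y-2x)g^2$. In particular
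$x^2\in\cP_{g^2,1}$, $xq=qx$ and $hx^2h^{-1}=\chi(h)^2x^2$.

\begin{lemma}\label{lem:super}
For admissible parameters and $h\in G$, we have in $\T$:
\begin{align}
\Delta(r)&=r\ot1+g^3\ot r+xg^2\ot q-2qg\ot y,\label{eq:delta-r}\\
hrh^{-1}&=\chi(h)^3r+\chi(h)^2\eta(h)(yq-qy-2xq),\label{eq:conj-r}\\
rx+xr&=y^2q-qy^2-xyq-2qyx-xqy.\label{eq:overlap}
\end{align}
\end{lemma}

\begin{proof}
First, $\Delta(x_{21})=x_{21}\ot1+g^2\ot x_{21}+xg\ot x$ and $gx_{21}=(x_{21}-2x^2)g$. Hence
$\Delta(r_0)-r_0\ot1-g^3\ot r_0$ equals
\begin{multline*}
(yg^2-g^2y-2xg^2)\ot x_{21}+(yxg-xgy-x^2g-gx_{21})\ot x\\
+xg^2\ot x^2+(gx_{21}-x_{21}g)\ot y=xg^2\ot x^2-2x^2g\ot y.
\end{multline*}
The terms of $r$ with $\lambda$ add $2\lambda(g-g^3)\ot y+\lambda xg^2\ot(g^2-1)$, which gives
\eqref{eq:delta-r}.

The substitution $y\mapsto y+tx$ adds $t(yx^2-x^2y-2x^3+2\lambda x)=t(yq-qy-2xq)$ to $r$. Taking
$t=\eta(h)/\chi(h)$ and using $\lambda\chi(h)=\lambda\chi(h)^3$, we get \eqref{eq:conj-r}.

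The right side of \eqref{eq:overlap} is linear in $q$. When $q$ is replaced by $x^2$, $1$ and
$g^2$, it becomes $r_0x+xr_0$, $-2x_{21}$ and $2x^2g^2$ respectively. So it equals
$r_0x+xr_0+2\lambda x_{21}+2\lambda x^2g^2=rx+xr$.
\end{proof}

\subsection{The classification}

\begin{prop}\label{prop:exist}
For admissible parameters, $\Ug=\Ug(\D,\lambda,\xi,\beta)$ is a pointed Hopf algebra with
$\gr\Ug\simeq\B(V)\#\ku G$ and $\GK\Ug=\GK\ku G+2$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:jordan} and \ref{lem:super}, $\Ug$ is a Hopf algebra quotient of $\T$. Let
$M$ be the set of words $x^iy^j$ if $\epsilon=1$, and of words $x^a(yx)^iy^j$ with
$a\in\{0,1\}$ if $\epsilon=-1$. In both cases $M$ has $n+1$ words of length $n$. We claim that
the elements $mh$, with $m\in M$ and $h\in G$, form a basis of $\Ug$.

We apply Bergman's Diamond Lemma \cite[Theorem 1.2]{B}, with $x$, $y$ and the elements of $G$
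as letters. The rules multiply group letters, replace $hx$ and $hy$ by $(h\cdot x)h$ and
$(h\cdot y)h$, and rewrite $yx$, respectively $x^2$ and $y^2x$, by the defining relations.
Compare two words first by their subwords in $x,y$ (by length, then lexicographically with
$x<y$), and next by the numbers of group letters in the successive gaps, lexicographically.
The rules decrease this order, and the irreducible words are the $mh$. The ambiguities among the
rules of $\T$ are resolvable because \eqref{eq:action} is a representation. The others are
resolved, relative to the order, by identities in $\T$: the overlap $hyx$ by
\eqref{eq:conj-rho} and admissibility; and $hx^2$, $x^3$, $hy^2x$, $y^2x^2$ by
$hqh^{-1}=\chi(h)^2q$, $xq=qx$, \eqref{eq:conj-r} and \eqref{eq:overlap} respectively. This
proves the claim.

The spans of the $mh$ with $m$ of length at most $n$ form a Hopf algebra filtration starting
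at $\ku G$. So $\Ug$ is pointed with group $G$. The associated graded Hopf algebra is
$A\#\ku G$, where $A$ is generated by $A^1=V$ and $\dim A^n=n+1$. Since $A$ maps onto $\B(V)$,
Lemma \ref{lem:power} gives $A=\B(V)$. Thus $A\#\ku G$ is coradically graded, and the
filtration is the coradical one.

Finally, let $S=S^{-1}\subseteq G$ be finite with $1,g\in S$, and let $W$ be the span of $S$,
$x$ and $y$. Give $x$ and $y$ weight $1$, and each $h\in\langle S\rangle$ its word length. No
rule increases the weight, so $\dim W^n=\sum_{j=0}^n(j+1)|S^{n-j}|$. Hence
$\dim W^n\le(n+1)^2|S^n|$ and $\dim W^{2n}\ge\frac12n^2|S^n|$, which gives the value of
$\GK\Ug$.
\end{proof}

\begin{prop}\label{prop:complete}
If $H$ is a pointed Hopf algebra with $\gr H\simeq\B(V)\#\ku G$, then
$H\simeq\Ug(\D,\lambda,\xi,\beta)$ for some admissible parameters.
\end{prop}

\begin{proof}
Recall that $\cP_{h,1}(H)/\ku(1-h)\simeq V_h$ for $h\in G$. So there is an exact sequence of
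$G$-modules under conjugation
\begin{equation}\label{eq:sequence}
0\longrightarrow\ku e\longrightarrow\cP_{g,1}(H)\longrightarrow V\longrightarrow0,\qquad e=1-g,
\end{equation}
while $\cP_{g^k,1}(H)=\ku(1-g^k)\ne0$ for $k=2,3$, as $g$ has infinite order.

\emph{Jordan case.} Lift $y$ to $\cP_{g,1}(H)$ and put $x=gyg^{-1}-y$. Then
$gxg^{-1}=x+\beta e$, and after rescaling $x$ and $y$ by a common factor, $\beta\in\{0,1\}$.
Define $\xi$ by $hyh^{-1}=\chi(h)y+\eta(h)x+\xi(h)e$; so $\xi(g)=0$. The map
$a\mapsto gag^{-1}-a$ commutes with $G$. Applying it once and then twice to the last equation
gives $hxh^{-1}=\chi(h)x+\beta\eta(h)e$ and $\beta=\chi(h)\beta$. So $G$ acts by
\eqref{eq:action}, there is a Hopf algebra map $\T\to H$, and Lemma \ref{lem:jordan} shows
that $\rho=\lambda(1-g^2)$ in $H$ for some $\lambda\in\ku$. This element commutes with $G$.

If $\beta=0$, then \eqref{eq:conj-rho} gives $\lambda=\chi(h)^2\lambda$, and $\xi$ satisfies the
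cocycle condition because \eqref{eq:action} is a representation. If $\beta=1$, then
\eqref{eq:conj-rho} gives $\xi=\frac12\eta(\eta-1)$. In this case replace $y$ by $y+\lambda e$.
This leaves $x$ and $\xi$ unchanged and adds $\lambda([e,x]-e)=-\lambda(1-g^2)$ to $\rho$, so we
may take $\lambda=0$.

\emph{Super Jordan case.} The generalized $(-1)$-eigenspace of $g$ splits
\eqref{eq:sequence}, so there is a Hopf algebra map $\T\to H$ with $\xi=0$ and $\beta=0$. As
$x^2\in\cP_{g^2,1}(H)$, we have $x^2=\lambda(1-g^2)$, and conjugation by $h$ gives
$\lambda=\chi(h)^2\lambda$. So $q=0$ in $H$. By \eqref{eq:delta-r}, $r\in\ku(1-g^3)$, while
$grg^{-1}=-r$ by \eqref{eq:conj-r}. Hence $r=0$.

In either case we obtain a Hopf algebra map $\pi:\Ug(\D,\lambda,\xi,\beta)\to H$ with admissible
parameters. By Proposition \ref{prop:exist}, $\gr\pi$ is a graded endomorphism of
$\B(V)\#\ku G$ that is bijective on $\ku G$ and on $V$. Therefore $\gr\pi$ and $\pi$ are
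bijective.
\end{proof}

\begin{remark}\label{rem:split}
The proof shows that $H$ is one of the algebras $\Ug(\D,\lambda)$ of \cite{AAH1} exactly when
\eqref{eq:sequence} splits. It does split if $\chi$ is non-trivial on the center of $G$, in
particular in the super Jordan case. It does not split if $\beta=1$, as observed in \cite{AAH2}.

It may also fail to split when $\chi\ne\varepsilon$. Let
$G=\langle g\rangle\times\langle s,t\mid s^2,(st)^2\rangle$, the product of $\Z$ and the
infinite dihedral group, and put
\[ \chi(g^ns^it^j)=(-1)^i,\qquad \eta(g^ns^it^j)=(-1)^in,\qquad \xi(g^ns^it^j)=j. \]
Then $(0,\xi,0)$ is admissible. The element $t$ acts trivially on $\ku e$ and on $V$, but
$tyt^{-1}=y+e$. So $\Ug(\D,0,\xi,0)$, which has $\GK$ equal to $4$, does not occur in
\cite[Proposition 1]{AAH2}, where \eqref{eq:sequence} splits whenever $\chi\ne\varepsilon$.
\end{remark}

\begin{remark}\label{rem:group}
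Without finite generation, $\GK\ku G<\infty$ cannot be replaced in Theorem \ref{th:main} by the
condition that $G$ be nilpotent-by-finite. A free abelian group of infinite rank has
$\GK\ku G=\infty$. The product of $\Z$ and the group of finitary permutations of an infinite
set has $\GK\ku G=1$ and is not nilpotent-by-finite. Both groups carry Jordanian YD-triples.
\end{remark}

\end{document}
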